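# Smooth parameterizations for mixed graphs

Claude

*Autonomous unpublished manuscript*

## Abstract

Graphs with undirected, directed and bidirected edges describe chain graphs with latent and selection variables and, if cycles are allowed, systems with feedback. Standard likelihood inference requires the associated models to be manifolds of known dimension, but this has been established only for subclasses. We use the parametrizing sets of Hu and Evans (2020) to settle the question for all such graphs. One graphical condition characterizes smoothness, for Gaussian variables and for discrete variables with any numbers of levels. When it holds we give a parameterization and the dimension. It holds for every chain mixed graph, and so for every anterial graph. A directed graph with cycles satisfies it if and only if it is Markov equivalent to a chain graph, while in general the condition is coNP-complete. We also prove that every mixed graph has a faithful Gaussian distribution.

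## 1 INTRODUCTION

Statistical work with directed acyclic graphs (DAGs) rests on two facts. First, the positive discrete or Gaussian distributions that obey a DAG form a manifold of known dimension. This justifies chi-squared tests and model selection by BIC (Haughton, 1988). Second, some distribution has exactly the independences shown by the graph, so inequivalent graphs can be told apart. Both facts extend to maximal ancestral graphs (MAGs), which allow for latent variables (Richardson and Spirtes, 2002; Evans and Richardson, 2014). They also extend to the chain graphs of Lauritzen and Wermuth (1989) and Frydenberg (1990), which allow for symmetric associations.

Chain graphs are not closed under marginalizing and conditioning. Sadeghi (2016) therefore introduced *chain mixed graphs* and their subclass of *anterial graphs*, and Lauritzen and Sadeghi (2018) gave a separation criterion that applies to any mixed graph. This theory continues to develop: see Meek and Sadeghi (2026), and Teh et al. (2026), who use anterial graphs to model confounded systems in equilibrium. To our knowledge, however, both of the facts above have remained open for these classes, and no parameterization has been given.

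Two small graphs show what is at stake:
$$\mathcal G_1:\ 1\to2-3\leftrightarrow4,\qquad\qquad \mathcal G_2:\ 1\to3\rightleftarrows4\leftarrow2 .$$
The first is anterial, but is neither a MAG nor a chain graph. The second requires $X_1$ and $X_2$ to be independent both marginally and given $X_3,X_4$. Constraints of this kind produce singularities (Bergsma and Rudas, 2002), at which the usual asymptotics can fail (Drton, 2009b). We determine which graphs behave like $\mathcal G_2$.

Our tool comes from a different problem. Hu and Evans (2020) tested Markov equivalence of MAGs by comparing *parametrizing sets*. These are defined from heads and tails, but their Proposition 3.3 describes them by separation alone, and that description makes sense in any graph. We show that every parametrizing set gives a direction in which the model can move, and every other set gives an equation. Either these equations already define the model, which is then smooth, or there are two directions whose sum is forbidden.

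Throughout, distributions are strictly positive and models are defined by conditional independence. We do not consider the fourth edge type of Lauritzen and Sadeghi (2018), which represents the alternative chain graph Markov property.

Section 2 contains definitions, and Section 3 the classification of smooth models. Section 4 proves Gaussian faithfulness and gives a Gaussian parameterization by edges. Section 5 considers the complexity of our criterion. Two graphical lemmas are proved in the appendix.

## 2 DEFINITIONS

### 2.1 Graphs

A *mixed graph* $\mathcal G$ has a finite vertex set $V$ and edges $a-b$, $a\to b$ and $a\leftrightarrow b$ between distinct vertices. A pair may be joined by several different edges, and cycles are allowed. We write $a\ast\!\!\to b$ for an edge that is $a\to b$ or $a\leftrightarrow b$. The subgraph induced by $A$ is $\mathcal G_A$, and $\operatorname{pa}(S)$ is the set of vertices with a directed edge into $S$.

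A vertex $a$ is *anterior* to $b$ if $a=b$, or if there is a path from $a$ to $b$ whose edges are undirected or directed towards $b$. Let $\operatorname{ant}(S)$ be the set of vertices anterior to some member of $S$. A set $A$ is *anterior* if $\operatorname{ant}(A)=A$. The *components* of $\mathcal G$ are the classes of mutually anterior vertices.

A component $\tau$ of an anterior set $A$ is *terminal in $A$* if no directed edge goes from $\tau$ to $A\setminus\tau$. In that case $A\setminus\tau$ is anterior. A set $S\subseteq A$ has $\operatorname{ant}(S)=A$ if and only if it meets every terminal component of $A$.

**Definition 2.1.** A *chain mixed graph* has no directed edge within a component. It is *anterial* if, in addition, no bidirected edge joins a vertex to one anterior to it. It is a *chain graph* if it has no bidirected edges.

MAGs, acyclic directed mixed graphs (ADMGs) and summary graphs are all chain mixed graphs.

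The *districts* of an anterior set $A$ are the connected pieces of $\mathcal G_A$ once its directed edges are deleted. The *ports* of a district $\Delta$ are the vertices $v\in A$ such that $v\ast\!\!\to w$ for some $w\in\Delta$. In a chain mixed graph, each component lies within one district.

### 2.2 Separation Criterion

A *section* of a walk is a maximal subwalk made of undirected edges, possibly a single vertex. It is a *collider* if the walk has an arrowhead pointing into it on both sides. A walk is *connecting given $C$* if all its collider sections meet $C$ and all its other sections avoid $C$.

For disjoint sets $X,Y,C$, we write $X\perp Y\mid C$ if no walk from $X$ to $Y$ is connecting given $C$ (Lauritzen and Sadeghi, 2018). This is m-separation for MAGs, and d-separation for directed graphs with or without cycles. Graphs with the same separations are *Markov equivalent*.

**Definition 2.2.** The *augmented graph* $A^*$ of an anterior set $A$ is an undirected graph on $A$. Two vertices are adjacent in it if they are adjacent in $\mathcal G$, or are ports of the same district of $A$. For $\tau\subseteq A$, the *boundary* $\operatorname{bd}_A(\tau)$ consists of the vertices of $A\setminus\tau$ that are adjacent in $A^*$ to a member of $\tau$.

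For anterior sets it is immediate that
$$A\subseteq B\quad\Longrightarrow\quad A^*\text{ is a subgraph of }B^*.\tag{1}$$
The first lemma extends the familiar moralization criterion.

**Lemma 2.1.** *Let $A=\operatorname{ant}(X\cup Y\cup C)$. Then $X\perp Y\mid C$ if and only if every path from $X$ to $Y$ in $A^*$ meets $C$.*

**Lemma 2.2.** *Let $A$ be anterior.*

*(i) If $\tau$ is terminal in $A$, then $\operatorname{bd}_A(\tau)$ consists of the vertices outside $\tau$ that are ports of a district meeting $\tau$.*

*(ii) Suppose $\mathcal G$ is a chain mixed graph. If $a,b$ are adjacent in $A^*$ and lie in different terminal components, then they lie in the same district and are both ports of it.*

### 2.3 Models

We treat two cases together.

- In the *discrete case*, $X_v$ has $d_v\ge2$ levels, and $\mathcal P_A$ is the set of positive distributions of $X_A$. For nonempty $S$, let $\mathcal F_S$ be the space of functions of $x_S$ that sum to zero over each coordinate.
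- In the *Gaussian case*, $\mathcal P_A$ is the set of centred nonsingular Gaussian distributions. Here $\mathcal F_{\{a\}}$ is spanned by $x_a^2$, $\mathcal F_{\{a,b\}}$ is spanned by $x_ax_b$, and $\mathcal F_S=0$ for $|S|>2$.

In both cases a marginal density has a unique expansion
$$\log p_A=\text{const}+\sum_{\emptyset\ne S\subseteq A}\lambda^A_S,\qquad\lambda_S^A\in\mathcal F_S .$$
Let $\mu_S$ be the linear functional $f\mapsto\mathbb E_pf$ on $\mathcal F_S$. It depends only on $p_S$.

We say that $p_A$ *factorizes* according to an undirected graph if $\lambda^A_S=0$ whenever $S$ is not complete. Equivalently, $p_A$ is a product of functions of complete sets. By the Hammersley–Clifford theorem, this is equivalent to both the pairwise and the global undirected Markov properties.

The *model* $\mathcal M(\mathcal G)$ consists of those $p\in\mathcal P_V$ in which every separation of $\mathcal G$ is a conditional independence. Lemma 2.1 gives
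$$p\in\mathcal M(\mathcal G)\iff p_A\text{ factorizes according to }A^*\text{ for every anterior }A.\tag{2}$$
The model is *smooth at $p$* if it is an embedded $C^1$ submanifold of $\mathcal P_V$ near $p$. Let $p^\circ$ denote the uniform distribution in the discrete case, and the standard Gaussian otherwise. It belongs to every model.

### 2.4 Parametrizing Sets

**Definition 2.3.** A nonempty set $S$ is *parametrizing* if it is complete in $\operatorname{ant}(S)^*$. The collection of these sets is $\mathcal S(\mathcal G)$. For any nonempty $S$, we abbreviate $\lambda_S^{\operatorname{ant}(S)}$ to $\lambda_S$.

By Lemma 2.1 and (1), $S\notin\mathcal S(\mathcal G)$ if and only if some $a,b\in S$ are separated by a set containing $S\setminus\{a,b\}$. One may then use the separating set $\operatorname{ant}(S)\setminus\{a,b\}$. For MAGs our definition therefore agrees with that of Hu and Evans (2020), by their Proposition 3.3.

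Table 1 gives the calculation for $\mathcal G_1$. In the last row, the district $\{2,3,4\}$ has ports $1,3,4$.

*Table 1: Parametrizing sets of $1\to2-3\leftrightarrow4$.*

| $A$ | edges of $A^*$ | parametrizing $S$ with $\operatorname{ant}(S)=A$ | separation |
|---|---|---|---|
| 1 | none | 1 | |
| 4 | none | 4 | |
| 14 | none | none | $1\perp4$ |
| 123 | 12, 23 | 2, 3, 12, 23 | $1\perp3\mid2$ |
| 1234 | 12, 23, 34, 13, 14 | 34, 134 | $2\perp4\mid1,3$ |

**Remark 1.** Beyond MAGs, the parametrizing sets no longer determine the Markov equivalence class. The graphs $1\to2-3\leftarrow4$ and $1-2-3-4$ have the same sets, but only the first has $1\perp4$.

## 3 SMOOTHNESS

### 3.1 Previous Work

Smooth parameterizations are known for Gaussian MAGs (Richardson and Spirtes, 2002), for discrete ADMGs (Evans and Richardson, 2013, 2014), and for chain graphs (see Drton, 2009a). Shpitser (2015) gives a factorization for *segregated* graphs, in which no vertex has both an undirected and a bidirected edge. This excludes $\mathcal G_1$.

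In the discrete case the $\lambda_S$ are marginal log-linear parameters in the sense of Bergsma and Rudas (2002). Rudas et al. (2010) and Evans and Richardson (2013) prove smoothness by showing that a model is the zero set of such parameters. The sufficiency half of our theorem follows that strategy. For the use of tangent directions at independence to compare graphical models, see Evans (2020).

We need one standard existence result (Dempster, 1972; Lauritzen, 1996, Chapters 4 and 5). Given $p\in\mathcal P_A$ and an undirected graph on $A$, there is a $q\in\mathcal P_A$ that factorizes according to the graph and has $\mu_S(q)=\mu_S(p)$ for every complete $S$. We call $q$ the *fit* of the graph to $p$.

### 3.2 Smoothness Of Mixed Graph Models

Our criterion is named after the condition of Asmussen and Edwards (1983) for collapsing a contingency table.

**Definition 3.1.** A mixed graph is *collapsible* if $\operatorname{bd}_A(\tau)$ is complete in $A^*$ for every anterior set $A$ and every terminal component $\tau$ of $A$.

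**Theorem 3.1.** *Let $\mathcal G$ be a mixed graph. In the Gaussian case, and in the discrete case with any numbers of levels, the following are equivalent:*

*(i) $\mathcal G$ is collapsible;*

*(ii) $\mathcal M(\mathcal G)$ is smooth at every point;*

*(iii) $\mathcal M(\mathcal G)$ is smooth at $p^\circ$.*

*If they hold, then*
$$\mathcal M(\mathcal G)=\{p\in\mathcal P_V:\lambda_S=0\text{ for all }S\notin\mathcal S(\mathcal G)\},\tag{3}$$
*and $p\mapsto(\lambda_S)_{S\in\mathcal S(\mathcal G)}$ is an analytic diffeomorphism from the model onto an open subset of $\bigoplus_{S\in\mathcal S(\mathcal G)}\mathcal F_S$.*

**Corollary 3.1.1.** *The model of every chain mixed graph is a curved exponential family. Its dimension is*
$$\sum_{S\in\mathcal S(\mathcal G)}\ \prod_{v\in S}(d_v-1)$$
*in the discrete case, and $|\{S\in\mathcal S(\mathcal G):|S|\le2\}|$ in the Gaussian case.*

Thus $\mathcal G_1$ has dimension 8 for binary variables and 7 for Gaussian ones. In $\mathcal G_2$ the component $\{3,4\}$ has the incomplete boundary $\{1,2\}$, so its models are singular.

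The proof uses three propositions. We start with a standard fact about mixed parameterizations of exponential families (Barndorff-Nielsen, 1978).

**Lemma 3.2.** *Let $p,q\in\mathcal P_A$. If for each $S$ they agree either in $\mu_S$ or in $\lambda^A_S$, then $p=q$. Likewise, a tangent vector to $\mathcal P_A$ is zero if for each $S$ either $\dot\mu_S=0$ or $\dot\lambda^A_S=0$.*

*Proof.* The sum of the two Kullback–Leibler divergences between $p$ and $q$ is
$$\sum_S\big(\mu_S(p)-\mu_S(q)\big)\big(\lambda^A_S(p)-\lambda^A_S(q)\big)=0 .$$
For a tangent vector, $\operatorname{Var}_p(\sum_S\dot\lambda^A_S)=\sum_S\dot\mu_S(\dot\lambda^A_S)=0$, so every $\dot\lambda^A_S$ vanishes. ∎

The discrete case of the next result is due to Bergsma and Rudas (2002).

**Proposition 3.3.** *For any mixed graph, $p\mapsto(\lambda_S)_{\emptyset\ne S\subseteq V}$ is an analytic diffeomorphism from $\mathcal P_V$ onto an open subset of $\bigoplus_S\mathcal F_S$.*

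*Proof.* Suppose $p$ and $q$ have the same image. We show that $p_A=q_A$ by induction on the anterior set $A$. Let $S\subseteq A$. If $\operatorname{ant}(S)=A$, the values of $\lambda_S^A$ agree. Otherwise the values of $\mu_S$ agree, by induction. So Lemma 3.2 applies.

The same induction shows that the derivative is injective. The two spaces have equal dimension, and the inverse function theorem finishes the proof. ∎

**Proposition 3.4.** *If $\mathcal G$ is collapsible, then (3) holds.*

*Proof.* The inclusion $\subseteq$ follows from (2). For the converse, let $\lambda_S(p)=0$ for all $S\notin\mathcal S(\mathcal G)$. We show by induction on the anterior set $A$ that $p_A$ factorizes according to $A^*$. Let $q$ be the fit of $A^*$ to $p_A$. It suffices to prove that $q=p_A$.

Let $\tau$ be terminal in $A$, and let $F$ be the subgraph of $A^*$ induced by $A\setminus\tau$. Integrating $x_\tau$ out of $q$ replaces the factors that involve $\tau$ by a function of $\operatorname{bd}_A(\tau)$. This set is complete, so $q_{A\setminus\tau}$ factorizes according to $F$. So does $p_{A\setminus\tau}$, by induction and (1). The two have the same $\mu_S$ for complete $S$, and hence $q_{A\setminus\tau}=p_{A\setminus\tau}$ by Lemma 3.2.

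Now consider any nonempty $S\subseteq A$.

- If $\operatorname{ant}(S)\ne A$, then $S$ misses some terminal component, so $\mu_S(q)=\mu_S(p)$ by the previous paragraph.
- If $S$ is complete in $A^*$, then $\mu_S(q)=\mu_S(p)$ by the definition of $q$.
- Otherwise $\operatorname{ant}(S)=A$ and $S\notin\mathcal S(\mathcal G)$, so $\lambda^A_S(q)=0=\lambda^A_S(p)$.

Lemma 3.2 gives $q=p_A$. ∎

For the converse we need a supply of Gaussian distributions in the model. *Edge parameters* for $\mathcal G$ are three $V\times V$ matrices:

- a symmetric $K$, supported on the diagonal and the undirected edges;
- a symmetric $\Omega$, supported on the bidirected edges;
- a matrix $\Gamma$, with $\Gamma_{ba}=0$ unless $a\to b$.

Put $L=K-\Gamma$, $R=K+\Omega$ and $E=\Gamma+\Omega$. When $L$ is invertible and $R$ is positive definite, define
$$\Sigma=L^{-1}RL^{-\top}.\tag{4}$$
Since $L=R-E$, we have
$$\Sigma^{-1}=R-E-E^\top+E^\top R^{-1}E.\tag{5}$$

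**Lemma 3.5.** *The Gaussian distribution with covariance (4) lies in $\mathcal M(\mathcal G)$.*

*Proof.* If $A$ is anterior then $L_{A,V\setminus A}=0$, so (4) and (5) hold with every matrix restricted to $A$. The matrix $R_{AA}$ is block diagonal over the districts of $A$, and $E_{wv}\neq0$ only if $v\ast\!\!\to w$. Hence the last term of (5) links only ports of a common district. The other terms link only adjacent vertices. Now apply (2). ∎

**Proposition 3.6.** *If $\mathcal G$ is not collapsible, then $\mathcal M(\mathcal G)$ has non-smooth points arbitrarily close to $p^\circ$.*

*Proof.* Let $\tau$ be terminal in an anterior set $B$, and let $a,b\in\operatorname{bd}_B(\tau)$ be nonadjacent in $B^*$. Put $W=B\setminus\tau$. By (1), $a$ and $b$ are also nonadjacent in $W^*$.

By Lemma 2.2(i), $\mathcal G_B$ contains an edge $a\ast\!\!\to w_0$ and a path $w_0,\dots,w_k=t$ of undirected and bidirected edges, on which only $t$ lies in $\tau$. If $k\ge1$ then the last edge is bidirected, because undirected edges stay within components. Choose a similar edge and path for $b$, ending at $t'\in\tau$.

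In each case we construct a point $p_0$ and two curves in the model through it. If the model were smooth at $p_0$, it would contain a differentiable curve whose velocity is the sum of theirs. We show that it does not.

*Discrete case.* Let $S_a$ consist of $a$, $t$ and the endpoints of the bidirected edges on the path $w_0,\dots,w_k$. If $k=0$, this is an adjacent pair. Otherwise the whole path lies in one district of $\operatorname{ant}(S_a)$, and every member of $S_a$ is a port of that district. Either way $S_a$ is parametrizing, and $S_a\cap\tau=\{t\}$. By (1) it is complete in $B^*$, so $b\notin S_a$. Define $S_b$ in the same way.

For each $v$ choose a nonzero $\phi_v\in\mathcal F_{\{v\}}$, and put $\phi_S=\prod_{v\in S}\phi_v$. Take a path $t=t_0,\dots,t_m=t'$ in $\mathcal G_\tau$, where $m\geq0$. For small $\eta>0$ let
$$p_0=p^\circ\prod_{i=1}^m(1+\eta\,\phi_{t_{i-1}}\phi_{t_i}).$$
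This distribution has uniform univariate margins, and
$$\mathbb E_{p_0}[\phi_t\phi_{t'}]=\eta^m\prod_{i=0}^m\mathbb E_{p^\circ}\phi_{t_i}^2>0.$$
It lies in the model by (2), since an anterior set either contains $\tau$ or is disjoint from it.

We claim that $p_0(1+\varepsilon\phi_{S_a})$ lies in the model for small $|\varepsilon|$. Let $A$ be anterior. If $A\supseteq S_a$, then $S_a$ is complete in $A^*$ and the margin factorizes. If $A$ misses a member of $S_a\setminus\{t\}$, the perturbation sums to zero. If $A$ misses $t$, then it misses all of $\tau$, and again the perturbation sums to zero. This proves the claim, and the same holds for $S_b$.

Next we find an equation satisfied by the whole model. Fix $x_W$ with every $\phi_v(x_v)\ne0$. Choose $x_a'$ and $x_b'$ at which $\phi_a$ and $\phi_b$ take different values from those at $x_a$ and $x_b$. Let $r_{00},r_{10},r_{01},r_{11}$ denote $p(x_\tau\mid x_W)$ when, respectively, neither coordinate, only $x_a$, only $x_b$, or both are changed.

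For $p$ in the model, no factor of $p_B$ or $p_W$ involves both $a$ and $b$. Hence $r_{00}r_{11}=r_{10}r_{01}$, and
$$\sum_{x_\tau}\frac{(r_{10}-r_{00})(r_{01}-r_{00})}{r_{00}}=\sum_{x_\tau}(r_{11}-r_{10}-r_{01}+r_{00})=0.\tag{6}$$
Along a curve through $p_0$ with velocity $p_0(\phi_{S_a}+\phi_{S_b})$, we have
$$r_{10}-r_{00}=\varepsilon\alpha\,p_0(x_\tau)\phi_t+o(\varepsilon),\qquad r_{01}-r_{00}=\varepsilon\beta\,p_0(x_\tau)\phi_{t'}+o(\varepsilon),$$
with constants $\alpha,\beta\ne0$. The left side of (6) is then $\varepsilon^2\alpha\beta\,\mathbb E_{p_0}[\phi_t\phi_{t'}]+o(\varepsilon^2)$. So the curve leaves the model.

*Gaussian case.* Let $u\ast\!\!\to t$ be the edge by which the route from $a$ enters $\tau$. Thus $u=a$ if $k=0$, and $u=w_{k-1}$ otherwise. Form a graph $\mathcal H_a$ on $V$ from this edge, the edges of $\mathcal G_W$, and an undirected edge for each adjacent pair in $\tau$.

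Every anterior set $A$ of $\mathcal G$ is anterior in $\mathcal H_a$, and its augmented graph in $\mathcal H_a$ is a subgraph of $A^*$. To see this, only the district containing $\tau$ needs checking, and all its ports are ports in $\mathcal G$ of the district of $t$. Hence $\mathcal M(\mathcal H_a)\subseteq\mathcal M(\mathcal G)$.

Choose edge parameters for $\mathcal H_a$ with $K_{vv}=1$, entry $-\varepsilon$ for the edge $u\ast\!\!\to t$, and entry $-\eta$ for every other edge, where $\eta>0$ is small. By Lemma 3.5 this gives a curve in $\mathcal M(\mathcal G)$. Let $p_0$ be its value at $\varepsilon=0$. The corresponding curve for $b$ passes through the same point.

Write $J=(\Sigma_{BB})^{-1}$. At $p_0$ we have $J_{W\tau}=0$, and all entries of $(J_{\tau\tau})^{-1}$ are positive. By (5), the derivative of $J_{W\tau}$ along the curve for $a$ is $y\,e_t^\top$, where $e_v$ denotes a unit vector and
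$$y=e_u\ \text{ if the edge is }u\to t,\qquad y=e_u-E_{WW}^\top R_{WW}^{-1}e_u\ \text{ if it is }u\leftrightarrow t.$$
The entries of $E_{WW}$ are nonpositive. Those of $R_{WW}^{-1}$ are nonnegative, and positive within each district of $W$. So $y\ge0$. Moreover $y_a>0$, because either $u=a$, or $a\ast\!\!\to w_0$ with $w_0$ in the same district of $W$ as $u$. Similarly, the derivative along the curve for $b$ is nonnegative and has a positive $(b,t')$ entry.

Throughout the model, $J_{ab}=0$ and $((\Sigma_{WW})^{-1})_{ab}=0$. The Schur complement formula therefore gives
$$J_{a\tau}(J_{\tau\tau})^{-1}J_{\tau b}=0 .$$
Along a curve with the sum of the two velocities, the left side is $c\varepsilon^2+o(\varepsilon^2)$ with $c>0$. So that curve leaves the model.

In both cases $p_0\to p^\circ$ as $\eta\to0$. ∎

*Proof of Theorem 3.1.* If (i) holds, Propositions 3.3 and 3.4 identify the model with the intersection of an open set and a coordinate subspace. This gives (ii) and the parameterization. Clearly (ii) implies (iii). The smooth points form a relatively open subset of the model, so (iii) implies (i) by Proposition 3.6. ∎

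*Proof of Corollary 3.1.1.* A terminal component meets only one district. By Lemma 2.2(i) its boundary consists of ports of that district, and so is complete. ∎

## 4 FAITHFULNESS AND EDGE PARAMETERS

### 4.1 Faithful Gaussian Distributions

A distribution is *faithful* to $\mathcal G$ if its conditional independences are exactly the separations of $\mathcal G$. Faithful Gaussians are known to exist for directed graphs (Spirtes, 1995), ancestral graphs (Richardson and Spirtes, 2002) and chain graphs (Peña, 2011). They therefore also exist for graphs obtained from these by marginalizing and conditioning.

Give each edge a real weight, and use these weights as the entries of $U$, $\Gamma$ and $\Omega$, where $K=I-U$.

**Theorem 4.1.** *For every mixed graph and almost all sufficiently small weights, the Gaussian distribution with covariance (4) is faithful.*

The proof uses a formula that combines the path rule of Wright (1934) with the walk-sums of Malioutov et al. (2006). For a walk $\pi$, let $w(\pi)$ be the product of its edge weights, counted with multiplicity. Let $c(\pi)$ be its number of collider sections.

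**Lemma 4.2.** *For small weights and $a,b\notin C$,*
$$\operatorname{Cov}(X_a,X_b\mid X_C)=\sum_\pi(-1)^{c(\pi)}w(\pi),$$
*where the sum is over the walks from $a$ to $b$ that are connecting given $C$.*

*Proof.* Let $D=V\setminus C$ and $N=K^{-1}$. Let $N^0$ be $(K_{DD})^{-1}$, padded with zeros. Expanding in powers of $U$ shows that $N$ sums the weights of all undirected walks, and $N^0$ sums those that avoid $C$. So $N^0-N$ is minus the sum over those that meet $C$. Define
$$T=\begin{pmatrix}0&K_{DV}\\K_{VD}&-K\end{pmatrix},\qquad P=\begin{pmatrix}0&(\Gamma_{VD})^\top\\\Gamma_{VD}&\Omega\end{pmatrix}.$$
Direct multiplication verifies that
$$T^{-1}=\begin{pmatrix}N^0_{DD}&N^0_{DV}\\N^0_{VD}&N^0-N\end{pmatrix}.$$
The upper left block of $(T-P)^{-1}$ is
$$\big((L_{VD})^\top R^{-1}L_{VD}\big)^{-1}=\big((\Sigma^{-1})_{DD}\big)^{-1}=\operatorname{Cov}(X_D\mid X_C).$$

Now expand $(T-P)^{-1}=\sum_{k\ge0}T^{-1}(PT^{-1})^k$. Each term describes a walk, with sections supplied by $T^{-1}$ and the other edges by $P$. An index lies in the second block exactly when it represents an arrowhead. Collider sections therefore contribute $N^0-N$, and all other sections contribute $N^0$. ∎

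*Proof of Theorem 4.1.* Separations imply independences by Lemma 3.5. Suppose $a$ and $b$ are not separated by $C$. We show that the power series in Lemma 4.2 is not zero.

Call a connecting walk from $a$ to $b$ *minimal* if it has the fewest possible directed and bidirected edges. No two collider sections of a minimal walk lie in the same connected piece of the undirected part of $\mathcal G$. Otherwise we could pick a member of $C$ in each, and replace the subwalk between them by an undirected one. This would merge the two into a single collider section meeting $C$, contradicting minimality.

For a minimal walk, $c(\pi)$ is therefore the number of undirected pieces in which $\pi$ visits $C$. This number is determined by the monomial $w(\pi)$. Any connecting walk with the same monomial is also minimal, and so has the same sign. Hence this monomial has a nonzero coefficient.

A nonzero convergent power series vanishes only on a null set, and there are finitely many triples $(a,b,C)$. ∎

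### 4.2 Projection To Anterial Graphs

Given $\mathcal G$, form $\mathcal G^m$ by joining $a$ and $b$ whenever $\{a,b\}\in\mathcal S(\mathcal G)$. Use $a-b$ if each is anterior to the other, $a\to b$ if only $a$ is anterior to $b$, and $a\leftrightarrow b$ if neither is. Then $\mathcal G^m$ is anterial and has the same anterior sets as $\mathcal G$.

Call a graph *maximal* if all its parametrizing pairs are adjacent. The next result is essentially known (Sadeghi, 2016; Lauritzen and Sadeghi, 2018), but it now has a short proof.

**Proposition 4.3.** *If $\mathcal G$ is a chain mixed graph, then $\mathcal G^m$ is maximal and Markov equivalent to $\mathcal G$.*

*Proof.* Consider the edges of $\mathcal G^m$ within an anterior set $A$. An undirected edge stays within a component. By Lemma 2.2(ii), applied to $\operatorname{ant}(\{a,b\})$, an edge $a\leftrightarrow b$ joins two ports of a district of $\mathcal G$ that contains both. By Lemma 2.2(i), applied to $\operatorname{ant}(\{b\})$, an edge $a\to b$ starts at a port of the district of $b$.

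So each augmented graph of $\mathcal G^m$ is a subgraph of the corresponding one for $\mathcal G$. It follows that both graphs have the same parametrizing pairs, namely the edges of $\mathcal G^m$. By (3) they have the same Gaussian model, and by Theorem 4.1 they are Markov equivalent. ∎

### 4.3 Models Of Anterial Graphs

The Gaussian model of any chain mixed graph can now be parameterized by a convex set. This extends the result of Richardson and Spirtes (2002) for MAGs.

**Theorem 4.4.** *Let $\mathcal G$ be a maximal anterial graph. Then (4) is a bijection from the edge parameters with $K+\Omega$ positive definite onto the Gaussian model. Both it and its inverse are rational.*

*Proof.* The diagonal blocks of $R$ over the components are those of $K$, and $L$ is block triangular with these same diagonal blocks. So $L$ is invertible, and Lemma 3.5 applies.

Within $\operatorname{ant}(\tau)$, the columns of $E$ indexed by a component $\tau$ are zero. By (5), the rows of $L$ indexed by $\tau$ are therefore the corresponding rows of the precision matrix of $X_{\operatorname{ant}(\tau)}$. Thus $\Sigma$ determines $L$, and then $R=L\Sigma L^\top$. This proves injectivity and rationality.

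For surjectivity, take $\Sigma$ in the model and define $L$ and $R$ by these rules. By (2) and maximality, $L=K-\Gamma$ with $K$ and $\Gamma$ correctly supported. Put $\xi=LX$, so that $R=\operatorname{Cov}(\xi)$. For $v\in\operatorname{ant}(\{a\})$ we have $\operatorname{Cov}(\xi_a,X_v)=\delta_{av}$. Hence $R_{ab}=K_{ab}$ whenever one of $a,b$ is anterior to the other.

It remains to show that $R_{ab}=0$ when $a,b$ are nonadjacent and neither is anterior to the other. We use induction on $A=\operatorname{ant}(\{a,b\})$, whose terminal components are $\tau\ni a$ and $\sigma\ni b$.

Suppose first that $a$ has no bidirected edge in $\mathcal G_A$. Then $a$ is not a port, so its neighbours in $A^*$ are all anterior to it. Hence $\xi_a$ is proportional to the residual from regressing $X_a$ on $X_{A\setminus\{a\}}$, and it is uncorrelated with $\xi_b$. The same argument applies to $b$.

Otherwise each of $a,b$ is a port of its own district, and by maximality these districts differ. By Lemma 2.2(ii), $A^*$ has no edge between $\tau$ and $\sigma$. Obtain $R'$ from $R_{AA}$ by setting the entries between $\tau$ and $\sigma$ to zero. By induction, $R'$ is supported on the diagonal and the undirected and bidirected edges. It is therefore block diagonal over districts, and its blocks are principal submatrices of $R$. So it is positive definite.

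By Lemma 3.5, $\Sigma'=L_{AA}^{-1}R'L_{AA}^{-\top}$ lies in $\mathcal M(\mathcal G_A)$. It agrees with $\Sigma$ on $A\setminus\tau$ and on $A\setminus\sigma$. The inverses of $\Sigma'$ and $\Sigma_{AA}$ both vanish on $\tau\times\sigma$. Lemma 3.2 gives $\Sigma'=\Sigma_{AA}$, so $R_{ab}=0$. ∎

**Proposition 4.5.** *The discrete model of a chain mixed graph is connected.*

*Proof.* By Proposition 4.3 we may take $\mathcal G$ to be anterial. Let $\tau$ be terminal in $V$, and let $p$ be in the model. Put $\kappa=p(x_\tau\mid x_{\operatorname{pa}(\tau)})$ and $q=p_{V\setminus\tau}\,\kappa$.

Let $A\supseteq\tau$ be anterior, and let $Q$ be the set of ports that lie in $\tau$. Vertices of $\tau\setminus Q$ have all their $A^*$-neighbours in $\tau\cup\operatorname{pa}(\tau)$. Therefore
$$q_A/p_A=p(x_Q\mid x_{\operatorname{pa}(\tau)})\big/p(x_Q\mid x_{\operatorname{bd}_A(\tau)}).$$
This ratio depends only on the ports of one district, which form a complete set. Margins on anterior sets not containing $\tau$ are the same for $p$ and $q$. By (2), the segment from $p$ to $q$ lies in the model.

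Now replace $\kappa$ by the kernel proportional to $\kappa^s$, and let $s$ decrease from 1 to 0. The function $\kappa=p_{\operatorname{ant}(\tau)}/p_{\operatorname{ant}(\tau)\setminus\tau}$ is a product over complete sets of $\operatorname{ant}(\tau)^*$. The normalizing constant depends only on the complete set $\operatorname{pa}(\tau)$. So this path also stays in the model. At its end $X_\tau$ is uniform and independent of the rest, and we finish by induction on $\mathcal G_{V\setminus\tau}$. ∎

We have not proved a discrete analogue of Theorem 4.1, nor connectedness for collapsible graphs that are not chain mixed graphs.

## 5 COMPLEXITY

### 5.1 Graphs Without Bidirected Edges

The following result covers all directed graphs with cycles.

**Proposition 5.1.** *If $\mathcal G$ has no bidirected edges, the following are equivalent:*

*(i) $\mathcal M(\mathcal G)$ is smooth;*

*(ii) $\operatorname{pa}(\tau)\setminus\tau$ is complete in $\operatorname{ant}(\tau)^*$ for every component $\tau$;*

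*(iii) $\mathcal G$ is Markov equivalent to a chain graph.*

*In particular, smoothness can be decided in polynomial time.*

*Proof.* Every district lies within a component. By Lemma 2.2(i), $\operatorname{bd}_A(\tau)=\operatorname{pa}(\tau)\setminus\tau$ whenever $\tau$ is terminal in $A$. So (i) and (ii) are equivalent by Theorem 3.1 and (1). Corollary 3.1.1 shows that (iii) implies (i).

Assume (ii). The description of the boundary shows that $\mathcal G^m$ is a chain graph in which $\tau$ has parents $\operatorname{pa}(\tau)\setminus\tau$. Its augmented graph on $A$ consists of the parametrizing pairs of $\mathcal G$ within $A$, and the pairs within $\operatorname{pa}(\tau)\setminus\tau$ for $\tau\subseteq A$. All of these are edges of $A^*$.

Conversely, adjacent pairs of $\mathcal G$ are parametrizing. Take two ports of a district of $\mathcal G$ inside $\tau$. If one lies in $\tau$, they form a parametrizing pair. Otherwise both lie in $\operatorname{pa}(\tau)\setminus\tau$. So the augmented graphs agree, and Lemma 2.1 gives (iii). ∎

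### 5.2 General Mixed Graphs

When cycles and bidirected edges occur together, there are smooth models that no chain mixed graph represents.

**Example.** Take the cycles $1\to2\to3\to1$ and $4\to5\to6\to4$, and the edges $2\leftrightarrow4$ and $1\leftrightarrow5$. Add directed edges from $7$ to each of $1,2,3$, and from $8$ to each of $4,5,6$. Then $V^*$ lacks only the edges $25$ and $36$. In every other anterior set, each terminal component has a boundary of size at most one. So the graph is collapsible.

Suppose a chain mixed graph $\mathcal H$ is Markov equivalent to it. We have $7\perp\{4,5,6,8\}$, while none of $1,2,3$ can be separated from $7$ or from $4$. By Lemma 2.1, $V\setminus\{1,2,3\}$ is anterior in $\mathcal H$, so $\{1,2,3\}$ contains a terminal component of $V$. By symmetry, so does $\{4,5,6\}$.

Each of the pairs $\{2,5\}$ and $\{3,6\}$ is separated only by all six remaining vertices. Each pair therefore meets every terminal component of $V$ in $\mathcal H$. So the two components contain $\{2,3\}$ and $\{5,6\}$ respectively. The graph $V^*$ is determined by the separations, and has the edges $26$ and $35$. Lemma 2.2(ii) now makes $2$ and $5$ ports of one district, a contradiction.

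In this generality there is no polynomial time test unless P = NP.

**Proposition 5.2.** *Deciding whether $\mathcal M(\mathcal G)$ is smooth is coNP-complete, even for graphs without undirected edges.*

*Proof.* A violation of Definition 3.1 can be checked in polynomial time, so the problem is in coNP. For hardness we use a theorem of Bienstock (1991): it is NP-complete to decide whether two given vertices $s\ne t$ of an undirected graph $F$ are joined by an induced path of odd length.

For each vertex $v$ of $F$, create $v^0\rightleftarrows v^1$. For each edge $uv$, add $u^0\leftrightarrow v^1$ and $u^1\leftrightarrow v^0$. Finally add $a\to s^0$ and $b\to t^0$.

An anterior set contains both copies of the vertices in some induced subgraph of $F$, and every induced subgraph arises in this way. If $\{a\}$ or $\{b\}$ is terminal, its boundary is empty. So consider $\tau=\{v^0,v^1\}$, and let $Z$ be the connected piece of the induced subgraph that contains $v$. If $|Z|=1$, the boundary of $\tau$ has at most one vertex.

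If $|Z|>1$, the copies of $Z$ form two districts when $F_Z$ is bipartite, and one otherwise. Every copy is a port of each of these districts. Hence the only possible nonadjacent pair in the boundary is $\{a,b\}$. It occurs exactly when $s,t\in Z$ and $s^0,t^0$ lie in different districts. This says that $F_Z$ is bipartite with $s$ and $t$ on opposite sides.

An induced odd path from $s$ to $t$ provides such a set $Z$. Conversely, a shortest path from $s$ to $t$ within such a set is induced and odd. So $\mathcal G$ fails to be collapsible if and only if $F$ has such a path. ∎

## APPENDIX

## A Proofs from Section 2

*Proof of Lemma 2.1.* Suppose a walk from $X$ to $Y$ is connecting given $C$. A section that is neither a collider nor an end section has a directed edge leaving it along the walk. Following the walk in that direction, along directed and undirected edges, we reach a collider or an end section. So the whole walk lies in $A$.

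A maximal run of consecutive collider sections lies in one district, and the two vertices on either side of the run are ports of that district. Deleting all such runs therefore leaves a walk in $A^*$ that avoids $C$.

Conversely, take a path from $X$ to $Y$ in $A^*$ that avoids $C$. If an edge $uv$ of this path is not in $\mathcal G$, then $u\ast\!\!\to u'$ and $v\ast\!\!\to v'$ with $u',v'$ in one district. Replace $uv$ by these two edges and a walk from $u'$ to $v'$ of undirected and bidirected edges. Every inserted section is a collider. We obtain a walk from $X$ to $Y$ in $\mathcal G_A$ whose noncollider sections avoid $C$.

Among all such walks, choose one with the fewest collider sections that miss $C$. Suppose there is such a section $\rho$, and let $v\in\rho$. Take a shortest path $\pi$ from $v$ to $X\cup Y\cup C$ along undirected and forward directed edges, and let $z$ be its end.

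- If $z\in Y$, follow the walk as far as $v$ and then follow $\pi$. All sections from $\rho$ onwards are noncolliders that avoid $C$. The case $z\in X$ is symmetric.
- If $z\in C$, insert $\pi$ followed by its reverse at $v$. If $\pi$ is undirected, this extends $\rho$ so that it meets $C$. Otherwise it replaces $\rho$ by one collider section containing $z$ and several noncollider sections that avoid $C$.

In each case the count decreases, a contradiction. So the chosen walk is connecting. ∎

*Proof of Lemma 2.2.* (i) Let $v\notin\tau$ be adjacent in $A^*$ to $t\in\tau$. If they are adjacent in $\mathcal G$, then $v\ast\!\!\to t$, so $v$ is a port of the district of $t$. Otherwise both are ports of some district $\Delta$, and $t\ast\!\!\to w$ with $w\in\Delta$. If this edge is directed then $w\in\tau$, and if it is bidirected then $t\in\Delta$. Either way $\Delta$ meets $\tau$.

Conversely, let $v\notin\tau$ be a port of a district $\Delta$ that meets $\tau$. If $\Delta\subseteq\tau$, then $v$ is adjacent in $\mathcal G$ to a member of $\tau$. Otherwise a bidirected edge of $\Delta$ leaves $\tau$. Its endpoint in $\tau$ is a port of $\Delta$, and so is adjacent to $v$ in $A^*$.

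(ii) By (i), $a$ is a port of the district $\Delta$ that contains the component of $b$. No directed edge leaves $a$ in $\mathcal G_A$, so $a\leftrightarrow w$ for some $w\in\Delta$, and hence $a\in\Delta$. Exchanging $a$ and $b$ shows that $b$ is also a port of $\Delta$. ∎
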